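\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A Short Proof of Ballistic Motion for a Subsonic Tracer Particle in a Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Fr\"ohlich and Gang have shown that a subsonic tracer particle, weakly coupled to a Bose--Einstein condensate, moves ballistically at large times, and that the condensate approaches a traveling wave. We give a short, self-contained proof of their theorem. The trajectory is compared with its tangent line, to control the particle, and with its asymptote, to control the gas. One decay estimate, for free sound waves with Schwartz initial data, then replaces the time-dependent decomposition of the field and the six oscillatory-integral estimates of the original argument.

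\tableofcontents

\section{Physical Setting and Equations of Motion}

A particle moving through a Bose--Einstein condensate at a constant speed below the speed of sound feels no friction. One therefore expects a subsonic particle to shed some sound waves and then settle into uniform motion. Fr\"ohlich and Gang \cite{FG} proved this for the ``E-model'', which describes a heavy particle in a dense gas in the mean-field and Bogolubov limits.

The unknowns of this model are the position $X_t\in\R^3$ of the particle, its momentum $P_t=Mv_t$, and a field $\beta_t:\R^3\to\mathbb{C}$ measuring the deviation of the condensate from its ground state. They evolve according to
\begin{align}
\dot X_t&=v_t,\qquad M\dot v_t=-g\,(\nabla W*\Re\beta_t)(X_t),\label{eq:particle}\\
i\dot\beta_t&=-\frac{1}{2m}\Delta\beta_t+\lambda\Re\beta_t+gW^{X_t}.\label{eq:field}
\end{align}
Here $W$ is a real interaction potential, $W^X(x):=W(X-x)$, the constants $M,m,\lambda$ are positive, and $g:=\sqrt{\rho_0}$, where $\rho_0>0$ is the density parameter of the gas. The force in \eqref{eq:particle} equals $\sqrt{\rho_0}\Re\langle\nabla_xW^{X_t},\beta_t\rangle$, which is how it is written in \cite{FG}. The speed of sound is
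\[
c:=\sqrt{\lambda/2m}.
\]

The traveling waves of this system are constructed in \cite{EFGSS}, where the subsonic ones are shown to be asymptotically stable if $\hat W$ has no zeros. Supersonic particles are treated in \cite{FG2}. L\'eger \cite{L} allows arbitrary initial velocities, in five dimensions and for potentials with $\hat W(0)=0$. For the theorem considered here we know of no earlier proof other than that of \cite{FG}.

That proof subtracts from $\beta_t$ the traveling wave belonging to the instantaneous velocity $v_t$. Differentiating this wave in time brings in the inverse of a time-dependent matrix operator, and the square of that inverse. After a diagonalization, three oscillatory integrals must be estimated for the force and three more for the field. We never differentiate a traveling wave with respect to its velocity, and we use only the free evolution. The proof rests on two comparisons.
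\begin{itemize}
\item The self-force is an integral over the past trajectory, and it vanishes for uniform motion. Subtracting its value on the \emph{tangent line} bounds it by the past acceleration, through Taylor's formula.
\item The trajectory approaches its \emph{asymptote} at an integrable rate. Hence the field and the limiting traveling wave solve the same linear equation, up to a source that is integrable in time. Convergence of the field follows by dominated convergence.
\end{itemize}

Several ingredients are borrowed. The use of energy conservation, the weighted majorant for the acceleration, and the extension of a radial integration to the whole real line all appear in \cite{FG}. Integral inequalities at weak coupling were used earlier for the wave equation by Imaikin, Komech and Spohn \cite{IKS}. Expanding a retarded self-force around uniform motion is familiar from classical electron theory; see \cite{Sp}. The second comparison is a version of Cook's argument \cite{C}, and the field is also compared with its limiting profile in \cite{L}. No result of these works is assumed below.

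The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:energy} contains the proof of its first part, Section~\ref{sec:tangent} that of the second and third, and Section~\ref{sec:asymptote} that of the fourth. The decay estimate is proven in Appendix~\ref{sec:A}.

\medskip
\textit{Notations}: We write $\cH^k$ for the $L^2$-based Sobolev spaces on $\R^3$, and set $\langle f,h\rangle:=\int\bar fh\,dx$ and $\hat f(k):=\int e^{-ik\cdot x}f(x)\,dx$. The constant in an inequality $a\lesssim b$ may depend on the solution, but never on time.

\section{Statement of the Theorem}\label{sec:main}

By a solution we mean a pair $X\in C^2([0,\infty);\R^3)$ and $\beta\in C([0,\infty);\cH^2)\cap C^1([0,\infty);L^2)$ satisfying \eqref{eq:particle} and \eqref{eq:field}. All initial data with $\beta_0\in\cH^2$ give rise to exactly one solution. This is known \cite{EFGSS}; the short reason is given after Eq.~\eqref{eq:kernels}.

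\begin{theorem}[Fr\"ohlich--Gang]\label{thm:main}
Let $W$ be a real, spherically symmetric Schwartz function, and let $M,m,\lambda>0$. For every sufficiently small $\epsilon_0>0$ there is a $\rho_*>0$ with the following property. If $0<\rho_0\le\rho_*$, if $X_0\in\R^3$ is arbitrary, and if
\begin{itemize}
\item[(A)] $\|(1+|x|^2)^{5/2}\beta_0\|_{\cH^3}\le\epsilon_0$,
\item[(B)] $|v_0|\le c-\epsilon_0$,
\end{itemize}
then:
\begin{itemize}
\item[(1)] $|v_t|\le c-\epsilon_0/2$ for all $t\ge0$.
\item[(2)] $P_t$ converges, as $t\to\infty$, to a limit $P_\infty=Mv_\infty$ with $|v_\infty|<c$.
\item[(3)] $X_t-tv_\infty$ converges to a limit $X_\infty\in\R^3$.
\item[(4)] There is a $\beta_\infty\in L^2(\R^3)$ such that
\[
\big\|(1+|x-X_t|)^{-1}[\beta_t-\beta_\infty(\cdot-X_t)]\big\|_\infty\to0\quad\text{as }t\to\infty.
\]
\end{itemize}
\end{theorem}

Fixing one admissible $\epsilon_0$ gives Theorem 2.1 of \cite{FG}. Our proof yields $|\dot P_t|\lesssim(1+t)^{-13/4}$, where \cite{FG} obtains $(1+t)^{-3}$. For Part (4), the proof in \cite{FG} also produces a rate, which is not part of the theorem. Ours gives no rate, but it allows the weight to be dropped; see Remark~\ref{rem:weight}.

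\section{The Particle Stays Subsonic: Proof of Part (1)}\label{sec:energy}

Consider the energy, written as a sum of squares,\footnote{The kinetic term is twice the one printed in \cite{FG}. This is the normalization conserved by \eqref{eq:particle} and \eqref{eq:field}.}
\[
E:=M|v_t|^2+\frac1{2m}\|\nabla\beta_t\|_2^2+\lambda\Big\|\Re\beta_t+\frac g\lambda W^{X_t}\Big\|_2^2 .
\]
By \eqref{eq:field} and \eqref{eq:particle},
\[
\dot E=2\Re\langle i\dot\beta_t,\dot\beta_t\rangle+2v_t\cdot\big[M\dot v_t+g(\nabla W*\Re\beta_t)(X_t)\big]=0 .
\]
Hence (A) and (B) give
\[
|v_t|^2\le E/M\le(c-\epsilon_0)^2+C(\epsilon_0^2+\rho_0),
\]
where $C$ depends only on $W,M,m,\lambda$. If $\epsilon_0\le c\min\{1,1/(8C)\}$ and $\rho_0\le\epsilon_0^2$, the right side is at most $(c-\epsilon_0)^2+c\epsilon_0/4\le(c-\epsilon_0/2)^2$. Part (1) follows.

\section{Comparison with the Tangent Line: Proofs of Parts (2) and (3)}\label{sec:tangent}

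From now on we measure lengths in units of $(2m\lambda)^{-1/2}$ and times in units of $\lambda^{-1}$. This rescales $W$ and $M$, leaves $g$ unchanged, and makes $2m=\lambda=c=1$. By Part (1), there is an $\eta<1$, independent of $\rho_0$ and of the initial data, such that
\begin{equation}\label{eq:subsonic}
|v_t|\le\eta,\qquad |X_t-X_r|\le\eta(t-r)\qquad(0\le r\le t).
\end{equation}
We fix $\sigma:=13/4$. Since $(1+|x|)^{\sigma-5}\in L^2(\R^3)$, hypothesis (A) and the Schwarz inequality give
\begin{equation}\label{eq:data}
\beta_0\in\cH^2,\qquad B:=\int(1+|x-X_0|)^\sigma|\beta_0(x)|\,dx<\infty .
\end{equation}
Nothing else about $\beta_0$ will be used.

\paragraph{Free waves.}
The field equation reads $\dot\beta_t=J\beta_t-igW^{X_t}$, where $J$ is the real-linear operator
\[
Jf:=-i(-\Delta f+\Re f)=-\Delta\Im f-i(1-\Delta)\Re f .
\]
Its square is the Fourier multiplier $-\omega^2$, with $\omega(k):=|k|\sqrt{1+|k|^2}$. So $S_t:=e^{tJ}$ is given by
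\begin{equation}\label{eq:S}
\widehat{S_tf}=\cos(t\omega)\,\hat f+\frac{\sin(t\omega)}{\omega}\,\widehat{Jf}.
\end{equation}
This is a strongly continuous, real-linear group on $L^2$ and on $\cH^2$. It commutes with translations and with convolution by real integrable functions. As $(1+|k|^2)^{-1}$ and $\omega^{-1}$ belong to $L^2(\R^3)$, the Schwarz inequality gives
\begin{equation}\label{eq:bounded}
\|S_tf\|_\infty\le\|\hat f\|_1+\|\omega^{-1}\widehat{Jf}\|_1\le C\|f\|_{\cH^2},
\end{equation}
uniformly in $t$. The following lemma says that free waves leave a subsonic observer behind. It is proven in Appendix~\ref{sec:A}.

\begin{lemma}\label{lem:decay}
Let $0\le\eta<1$.
\begin{itemize}
\item[(a)] For every Schwartz function $f$ and every $N\ge0$ there is a constant $C=C(f,N,\eta)$ such that
\[
|S_tf(x+y)|\le C\,\frac{(1+|x|)^N}{(1+t)^N}\qquad(t\ge0,\ x\in\R^3,\ |y|\le\eta t).
\]
\item[(b)] For every $f\in\cH^2$,
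\[
\sup_{x\in\R^3,\ |y|\le\eta t}\frac{|S_tf(x+y)|}{1+|x|}\to0\quad\text{as }t\to\infty .
\]
\end{itemize}
\end{lemma}

\paragraph{Traveling waves.}
For $|v|\le\eta$, define $\gamma_v$ by
\[
\hat\gamma_v(k):=-g\hat W(k)\,\frac{|k|^2+k\cdot v}{\omega^2-(k\cdot v)^2}.
\]
The denominator is at least $(1-\eta^2)\omega^2$. Thus $|\hat\gamma_v|\le Cg|\hat W|/|k|$, and $\gamma_v$ lies in every Sobolev space. Because $\hat\gamma_v$ is real, the Fourier transform of $\Re\gamma_v$ is its even part, $-g\hat W|k|^2/(\omega^2-(k\cdot v)^2)$. It follows that
\[
(k\cdot v)\hat\gamma_v=|k|^2\hat\gamma_v+\widehat{\Re\gamma_v}+g\hat W,
\]
that is, $-iv\cdot\nabla\gamma_v=-\Delta\gamma_v+\Re\gamma_v+gW$. Moreover, $W*\Re\gamma_v$ is even, so its gradient vanishes at the origin. Hence, for each $a\in\R^3$, the pair
\begin{equation}\label{eq:wave}
\big(a+tv,\ \gamma_v(\cdot-a-tv)\big)
\end{equation}
solves both \eqref{eq:particle} and \eqref{eq:field}.

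\paragraph{A closed equation for the trajectory.}
Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\beta_t=S_t\beta_0+g\int_0^tS_s\big(-iW^{X_{t-s}}\big)\,ds .
\end{equation}
Substituting it into \eqref{eq:particle}, we get
\begin{equation}\label{eq:memory}
\dot v_t=gA(t,X_t)+g^2\int_0^tK(s,X_t-X_{t-s})\,ds,
\end{equation}
where
\begin{equation}\label{eq:kernels}
A(t,\cdot):=-\frac1M\Re S_t(\nabla W*\beta_0),\qquad K(s,\cdot):=-\frac1M\Re S_s(-i\nabla W*W).
\end{equation}
By \eqref{eq:bounded}, the functions $A$ and $K$ and their spatial gradients are bounded and continuous whenever $\beta_0\in\cH^2$. Picard iteration therefore solves \eqref{eq:memory} uniquely on every time interval, and \eqref{eq:duhamel} recovers the field. This is the well-posedness asserted in Section~\ref{sec:main}; it does not rely on \eqref{eq:subsonic}.

We draw three conclusions from Lemma~\ref{lem:decay}. First, $K$ and $\nabla K$ are real parts of free waves with Schwartz data. Part (a), with $x=0$, gives
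\begin{equation}\label{eq:K}
|K(s,y)|+|\nabla_yK(s,y)|\le C(1+s)^{-\sigma-4}\qquad(|y|\le\eta s).
\end{equation}
Second, we have
\[
S_t(\nabla W*\beta_0)=(S_t\nabla W)*\Re\beta_0+\big(S_t(i\nabla W)\big)*\Im\beta_0 .
\]
To evaluate these convolutions at $X_t$, write $X_t-x=(X_0-x)+(X_t-X_0)$. Part (a), together with \eqref{eq:subsonic} and \eqref{eq:data}, yields
\begin{equation}\label{eq:Abound}
|A(t,X_t)|\le CB(1+t)^{-\sigma}.
\end{equation}
The constants $C$ in \eqref{eq:K} and \eqref{eq:Abound} depend only on $W$, $M$ and $\eta$.

Third, apply \eqref{eq:memory} to the solution \eqref{eq:wave} with $a=0$. The left side is zero. The first term on the right is $-gM^{-1}\Re S_t(\nabla W*\gamma_v)(tv)$, which tends to zero by part (b). Letting $t\to\infty$, we obtain
\begin{equation}\label{eq:zero}
\int_0^\infty K(s,sv)\,ds=0\qquad(|v|\le\eta).
\end{equation}

\paragraph{Decay of the acceleration.}
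Subtract $g^2$ times \eqref{eq:zero}, taken at $v=v_t$, from \eqref{eq:memory}:
\begin{equation}\label{eq:tangent}
\begin{split}
\dot v_t={}&gA(t,X_t)-g^2\int_t^\infty K(s,sv_t)\,ds\\
&+g^2\int_0^t\big[K(s,X_t-X_{t-s})-K(s,sv_t)\big]\,ds .
\end{split}
\end{equation}
By \eqref{eq:Abound} and \eqref{eq:K}, the first line is bounded by $C(gB+g^2)(1+t)^{-\sigma}$. To estimate the second, put
\[
G(T):=\max_{0\le t\le T}(1+t)^\sigma|\dot v_t| ,
\]
and let $0\le s\le t\le T$. For $r\in[t-s,t]$ we have $1+t\le(1+r)(1+s)$. Taylor's formula thus gives
\[
|X_t-X_{t-s}-sv_t|\le s^2\max_{t-s\le r\le t}|\dot v_r|\le\frac{(1+s)^{\sigma+2}}{(1+t)^\sigma}\,G(T).
\]
Both $X_t-X_{t-s}$ and $sv_t$ lie in the ball $|y|\le\eta s$. By \eqref{eq:K} and the mean value theorem, the bracket in \eqref{eq:tangent} is therefore at most $C(1+s)^{-2}(1+t)^{-\sigma}G(T)$. Integrating in $s$, we arrive at
\[
G(T)\le C_1(gB+g^2)+C_1\rho_0\,G(T),
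\]
where $C_1$ depends only on $W$, $M$ and $\eta$.

Choose $\rho_*:=\min\{\epsilon_0^2,1/(2C_1)\}$. Then $G(T)\le2C_1(gB+g^2)$ for all $T$, so that
\[
|\dot v_t|\lesssim(1+t)^{-\sigma}.
\]
One integration shows that $v_t$ has a limit $v_\infty$, with $|v_\infty|\le\eta$ and $|v_t-v_\infty|\lesssim(1+t)^{1-\sigma}$. A second one shows that $X_\infty:=X_0+\int_0^\infty(v_r-v_\infty)\,dr$ exists and that
\begin{equation}\label{eq:asymptote}
|X_t-Y_t|\lesssim(1+t)^{2-\sigma}=(1+t)^{-5/4},\qquad Y_t:=X_\infty+tv_\infty .
\end{equation}
Parts (2) and (3) are proven.

\section{Comparison with the Asymptote: Proof of Part (4)}\label{sec:asymptote}

Set $\beta_\infty:=\gamma_{v_\infty}\in L^2(\R^3)$. By \eqref{eq:wave}, the function $\beta_\infty(\cdot-Y_t)$ solves \eqref{eq:field} with $Y_t$ in place of $X_t$. Subtracting the two Duhamel formulas, we find
\begin{equation}\label{eq:cook}
\beta_t-\beta_\infty(\cdot-Y_t)=S_th+\int_0^tS_{t-r}f_r\,dr,
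\end{equation}
where
\[
h:=\beta_0-\beta_\infty(\cdot-Y_0)\in\cH^2,\qquad f_r:=-ig\big(W^{X_r}-W^{Y_r}\big).
\]
By \eqref{eq:asymptote}, the norm $\|f_r\|_{\cH^2}\lesssim|X_r-Y_r|$ is integrable over $[0,\infty)$.

Write $\|f\|_{(t)}:=\|(1+|x-X_t|)^{-1}f\|_\infty$. For fixed $f\in\cH^2$ and $r\ge0$, apply Lemma~\ref{lem:decay}(b) to $f(\cdot+X_r)$, at time $t-r$ and with $y=X_t-X_r$. This shows that
\[
\|S_{t-r}f\|_{(t)}\to0\quad\text{as }t\to\infty .
\]
In addition, $\|S_{t-r}f_r\|_{(t)}\le C\|f_r\|_{\cH^2}$ by \eqref{eq:bounded}. By dominated convergence, the $\|\cdot\|_{(t)}$-norm of the right side of \eqref{eq:cook} tends to zero. Finally,
\[
\|\beta_\infty(\cdot-Y_t)-\beta_\infty(\cdot-X_t)\|_\infty\le\|\nabla\beta_\infty\|_\infty|X_t-Y_t|\to0 .
\]
This proves Part (4) and completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Proof of Lemma~\ref{lem:decay}}\label{sec:A}

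Let $f$, and hence $Jf$, be a Schwartz function. In the Fourier inversion formula for \eqref{eq:S} we write $k=pn$, with $p\in\R$ and $n\in S^2$; this covers $\R^3\setminus\{0\}$ twice. The right side of \eqref{eq:S} is even in $\omega$, so we may replace $\omega$ by the smooth, odd function
\[
\Omega(p):=p\sqrt{1+p^2}.
\]
We may also add $i[\sin(t\Omega)\hat f-\Omega^{-1}\cos(t\Omega)\widehat{Jf}]$ to it. Indeed, this term is integrable against $p^2\,dp\,dn$, and it changes sign under $(p,n)\mapsto(-p,-n)$ while $k$ does not. The sum is $e^{it\Omega}[\hat f-i\Omega^{-1}\widehat{Jf}]$. Thus, for $t>0$,
\begin{equation}\label{eq:plane}
S_tf(z)=\frac1{2(2\pi)^3}\int_{S^2}\int_\R e^{it\phi(p)}\,b(p)\,dp\,dn,
\end{equation}
with
\[
\phi(p):=\Omega(p)+\frac{n\cdot z}{t}\,p,\qquad b(p):=p^2\hat f(pn)-\frac{ip}{\sqrt{1+p^2}}\,\widehat{Jf}(pn).
\]
The amplitude $b$ is a Schwartz function on $\R$, with seminorms bounded uniformly in $n$.

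\textit{Proof of (a).} Put $\delta:=(1-\eta)/2$. If $t\le1$ or $|x|\ge\delta t$, then $1+t\le\delta^{-1}(1+|x|)$, and the claim follows from \eqref{eq:bounded}. Otherwise $z:=x+y$ satisfies $|z|\le(1-\delta)t$, and
\[
\phi'(p)=\frac{1+2p^2}{\sqrt{1+p^2}}+\frac{n\cdot z}{t}\ge\delta,\qquad
\phi''(p)=\frac{p(3+2p^2)}{(1+p^2)^{3/2}} .
\]
The function $\phi''$ is bounded together with all its derivatives. The same is then true of $1/\phi'$, uniformly in $n$, $z$ and $t$. Integration by parts,
\[
\int_\R e^{it\phi}\,b\,dp=\frac it\int_\R e^{it\phi}\,(b/\phi')'\,dp,
\]
therefore gains a factor $t^{-1}$ and leaves an amplitude whose Schwartz seminorms are again uniformly bounded. After $\lceil N\rceil$ such steps we obtain $|S_tf(z)|\le Ct^{-N}$, which proves (a) because $t>1$.

\textit{Proof of (b).} For Schwartz functions this follows from (a) with $N=1$. It extends to $\cH^2$ by density and \eqref{eq:bounded}. \qed

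\begin{remark}\label{rem:weight}
The weight in Part (4) can be omitted, at the price of using van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St}. This lemma states that if $\phi$ is real and $|\phi''|\ge\kappa>0$ on an interval $I$, then
\[
\Big|\int_Ie^{it\phi}\,b\,dp\Big|\le C(\kappa t)^{-1/2}\big(\|b\|_\infty+\|b'\|_1\big),
\]
with an absolute constant $C$. If $\hat f\in C_c^\infty(\R^3\setminus\{0\})$, the amplitude in \eqref{eq:plane} is supported in two fixed compact intervals on which $\phi''\neq0$. Hence $\|S_tf\|_\infty\le C_ft^{-1/2}$. By density and \eqref{eq:bounded}, $\|S_tf\|_\infty\to0$ for every $f\in\cH^2$. Section~\ref{sec:asymptote} then applies with $\|\cdot\|_\infty$ in place of $\|\cdot\|_{(t)}$.
\end{remark}

\end{document}
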